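\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Infinite Localization Length and a Conductivity Sum Rule
in Random Bond Models in Two Dimensions
\\ --- Exact Results on the Lattice at $E=0$ ---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\pi$ flux square lattice with independent random bonds, at
arbitrary strength of bounded randomness and without fine tuning. On a
suitably twisted torus with odd sides, every realization has an exact
zero-mode. For both the random gauge and the random hopping model we prove
lower bounds of order $1/L$ on the zero-energy Green function and
conductance, which exclude a finite localization length. For positive random
hopping with a staggered field $h$, we prove that the conductivity tensor,
defined with an infinitesimal average over $h$, obeys
$\det\sigma\le4/\pi^2$ and $\int\det\sigma\,d^2h=2$. Hence the model has a
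finite nonzero conductivity on a set of fields of area at least $\pi^2/2$,
however strong the randomness.
\end{abstract}
\maketitle

Fermions that hop randomly between two sublattices are believed to escape
localization at the band center, even in {\it two dimensions}. Hatsugai, Wen,
and Kohmoto (HWK) proposed the $\pi$ flux square lattice with random bonds as
a realization \cite{hwk}. When the bonds are fine tuned, its zero-mode is
described by the solvable theory of a Dirac fermion in a random gauge field
\cite{lfsg}. For independent bonds the evidence for criticality was numerical,
and HWK left open a localization length beyond their largest sample.

Much has been learned about this symmetry class. Field theory predicts a
critical metal with no localizing corrections to the conductivity
\cite{gade,gll}. Motrunich, Damle, and Huse related the problem to random
dimers and found that strong dimerization localizes it \cite{mdh}. Vortices,
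which perturbation theory misses, can also cause localization \cite{konig}.
Simulations support both the metal and the transition \cite{num,nayak}. These
results rest on continuum approximations, heuristic arguments, or finite
samples. To our knowledge, neither an infinite localization length nor a
finite nonzero conductivity has been proved for the lattice models with
independent bonds. For independent site energies, in contrast, a recent
preprint asserts pure point spectrum at every disorder \cite{oai}.

In this paper we prove both properties. For the two generic models of HWK, the
Green function and the conductance at $E=0$ obey the power-law lower bounds
(\ref{green}) and (\ref{helix}) on all scales. For the random hopping model we
then add a staggered field and obtain an exact identity and a sum rule for the
conductivity, Eqs.~(\ref{det}) and (\ref{sum}). They show that randomness
cannot reduce the area of the metallic region in the plane of the field.

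There are two reasons why such results are possible. The first is that a unit
translation exchanges the sublattices but preserves the ensemble. Protection
by an average symmetry is known from statistical topological insulators
\cite{fulga}. The second is that $\pi$ flux is the Kasteleyn sign rule for
dimers \cite{kast}. Kenyon, Okounkov, and Sheffield showed that the free
energy of any {\it periodic} planar bipartite dimer model solves a
Monge--Amp\`ere equation whose constant does not depend on the period
\cite{kos}. We pass to the limit of infinite period and identify the Hessian
with the Landauer conductivity of the random sample.

We work with $H=\sum_{\langle i,j\rangle}c_i^\dagger t_{ij}c_j+{\rm h.c.}$,
regarded as a one-particle matrix, where
\begin{equation}
t_{j+\hat x,j}=(-)^{j_y}u_x(j),\qquad t_{j+\hat y,j}=u_y(j).
\end{equation}
The $u$'s are independent and identically distributed, with
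$1/\kappa\le|u|\le\kappa$ for some $\kappa<\infty$. In (i) the {\it random
gauge model}, $u=e^{i\delta\theta}$ with any symmetric distribution of
$\delta\theta$. In (ii) the {\it random hopping (RH) model}, $u>0$. The sign
$\gamma_j=(-)^{j_x+j_y}$ distinguishes even from odd sites, and
$\gamma H\gamma=-H$. We write $K$ for the even--odd block of $H$,
$\langle\cdot\rangle$ for the average over the $u$'s, and $\|\cdot\|$ for the
maximum norm in the plane. Conductances are in units of $e^2/2\pi\hbar$.

Let us first construct a zero-mode. That of HWK lives in an open box with an
odd number of sites. We need one in a geometry where all sites are
statistically equivalent, so we take the $u$'s periodic with an {\it odd}
period $L$ in both directions. The argument adapts the winding argument for
uniform flux \cite{wenzee}.

Let $X$ and $Y$ be the Hermitian hopping matrices formed from $u_x$ and $u_y$,
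so that $H=(-)^{j_y}X+Y$. Let $\Omega$ equal $1$ on even rows and $i$ on odd
rows. Then
\begin{equation}
H=\Omega D\Omega,\qquad D=X-iY,
\end{equation}
and $D$ has period $L$. Denote by $d(\alpha,\beta)$ its determinant on the
$L^2$-dimensional space of functions with Bloch phases $\alpha,\beta$.
Multiplication by $(-)^{j_y}$ shifts $\beta$ by $\pi$ and reverses $Y$.
Multiplication by $(-)^{j_x}$ shifts $\alpha$ by $\pi$ and reverses $X$. Since
$L^2$ is odd,
\begin{equation}
d(\alpha,\beta+\pi)=d(\alpha,\beta)^*=-d(\alpha+\pi,\beta).
\end{equation}
If $d$ never vanished, it would have a continuous argument $\varphi$ on
$\mathbb R^2$. The two shifts would act as $\varphi\to c_1-\varphi$ and
$\varphi\to c_2-\varphi$, with $c_1/\pi$ even and $c_2/\pi$ odd. They commute
only if $c_1=c_2$, which is impossible. Therefore {\it for every realization,
$H\psi=0$ has a nonzero solution whose modulus has period $L$}.

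{\it Random Gauge Model}. ---
The two bounds of this section hold for model (i) and, with the same proofs,
for model (ii).

Let $\Lambda$ be an open square of even side $L-1$, let $\partial\Lambda$ be
its outermost sites, and put $G=H_\Lambda^{-1}$. We set $|G|=\infty$ if
$H_\Lambda$ is singular. This has probability zero when the law of $u$ has no
atoms, since $\det K_\Lambda$ is a nonzero polynomial in the entries of $K$.

Embed $\Lambda$ in the torus of side $L$. Consider the set of sites at which
some Bloch null vector of $D$ has its largest modulus. This set is nonempty,
and it is translated when the $u$'s are. A site $x$ drawn uniformly from it is
thus uniformly distributed over the torus. If $x\in\Lambda$, the corresponding
solution satisfies
\begin{equation}
\psi(x)=-\sum_{y\in\Lambda,\ y'\notin\Lambda}G(x,y)\,t_{yy'}\,\psi(y').
\end{equation}
There are fewer than $4L$ terms, and $|\psi(y')|\le|\psi(x)|$. So at least one
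$|G(x,y)|$ exceeds $1/4\kappa L$. We conclude that for every odd $L\ge3$ and
every $B\subset\Lambda$,
\begin{equation}
{\rm Prob}\Big[\max_{x\in B,\,y\in\partial\Lambda}|G(x,y)|
\ge\frac1{4\kappa L}\Big]\ge\frac{|B|}{L^2}.
\label{green}
\end{equation}

For the sites farther than $\epsilon L$ from the boundary, the right side
tends to $(1-2\epsilon)^2$. The bound therefore describes typical samples, and
its power is that of the free Dirac propagator. Taking $B=\{x\}$ gives
$\sum_{y\in\partial\Lambda}\langle|G(x,y)|^s\rangle\ge(4\kappa L)^{-s}L^{-2}$
for $s>0$. The exponential decay of fractional moments, the standard criterion
for localization \cite{am}, thus fails at $E=0$.

Note that $G(\cdot,y)$ is the single zero-mode of the odd system
$\Lambda\setminus\{y\}$. In the RH model its amplitude next to $y$ is at most
$\kappa$, because $|t_{yy'}G(y',y)|$ is the probability of a dimer on that bond
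\cite{kos}. Equation (\ref{green}) then says that, for some $y$, this
zero-mode reaches the bulk with a relative amplitude of at least order $1/L$.

A large Green function could be caused by resonances that carry no current, so
we also bound the conductance. Open strips of odd width are known to have a
critical channel \cite{odd}, but such a channel might run along an edge. We
use a helical boundary condition, which has no side edges. Label the sites by
integers $j$, take $L\ge3$ odd, and set
\begin{equation}
t_{j+L,j}=i(-)^ju_x(j),\qquad t_{j+1,j}=u_y(j).
\end{equation}
This lattice is bipartite and locally gauge equivalent to the original one.
The factor $i$ is a twist of the boundary condition. Sample number $k$
consists of the $L$ turns $kL<j\le(k+L)L$. Each site of its first and last
turns is joined by a unit bond to a semi-infinite chain of unit bonds.

At $E=0$ the transfer matrix splits into two $L\times L$ sublattice blocks.
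Let $e^{x_1}\le\dots\le e^{x_L}$ be the singular values of the even block. By
current conservation those of the odd block are $e^{-x_n}$, and
$g=\sum_n\cosh^{-2}x_n$ \cite{odd,landauer}. Let $\lambda_k$ be the middle
exponent $x_{(L+1)/2}$ of sample $k$.

The hopping matrix between successive turns is diagonal except for one entry.
It and its inverse are therefore bounded uniformly in $L$, as is the hopping
within a turn. Passing from $k$ to $k+1$ multiplies the transfer matrix on
each side by a bounded matrix with a bounded inverse. Hence
$|\lambda_{k+1}-\lambda_k|\le c$, with $c$ depending only on $\kappa$.

The shift $j\to j+L$ followed by complex conjugation preserves the ensemble
and exchanges the sublattices. So $\lambda_k$ is distributed as
$(-)^k\lambda_0$. Also $\lambda_0$ and $\lambda_L$ are independent, which gives
\[
{\rm Prob}[\lambda_0\lambda_L>0]
=2\,{\rm Prob}[\lambda_0>0]\,{\rm Prob}[\lambda_0<0]\le\tfrac12 .
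\]
If $\lambda_0\lambda_L\le0$, then $|\lambda_k|\le c$ for some $0\le k\le L$.
Thus $(L+1)\,{\rm Prob}[|\lambda_0|\le c]\ge1/2$, and
\begin{equation}
\langle g\rangle\ge\frac1{2(L+1)\cosh^2c}.
\label{helix}
\end{equation}

{\it Random Hopping Model}. ---
For $u>0$ we can obtain results that are independent of the scale. Introduce a
staggered field $h=(h_x,h_y)$ by
\begin{equation}
u_\mu(j)\to u_\mu(j)\,e^{\gamma_jh_\mu},\qquad\mu=x,y.
\end{equation}
It is the uniform part of the imaginary gauge field $(a_1,a_2)$ of HWK. In the
pure system it only moves the two Dirac points, which survive in the region
\begin{equation}
{\cal A}_0=\{h:\ |\sinh^2h_x-\sinh^2h_y|\le1\}.
\end{equation}

From now on $L\equiv2$ (mod 4). Let $g_L(h)$ be the conductance of the
$L\times L$ sample, periodic in $y$, with chains attached as above to its
first and last columns. We define the conductivity by averaging over a
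shrinking window of fields,
\begin{equation}
\sigma_{xx}(h)=\lim_{\delta\to0}\lim_{L\to\infty}
\int_{-\delta}^{\delta}\frac{\delta-|r|}{\delta^2}\,g_L(h+r\hat x)\,dr ,
\label{def}
\end{equation}
and $\sigma_{yy}$ likewise with the directions exchanged. Our main result is
the following.

{\it With probability one, the inner limit in (\ref{def}) exists for all $h$
and $\delta$ and is not random. The outer limit exists and is finite for
almost every $h$. There is a convex function $f(h)$ whose Hessian $\sigma(h)$
has the diagonal entries $\sigma_{xx}$ and $\sigma_{yy}$, and
\begin{gather}
\det\sigma(h)=\frac4{\pi^2}\,p(h),\qquad0\le p\le1,\label{det}\\
\int_{\mathbb R^2}\det\sigma(h)\,d^2h=2.\label{sum}
\end{gather}
Here $p(h)$ is the weak limit of the probability that the periodic repetition
of an $L\times L$ sample has $E=0$ in its spectrum.}

We begin by writing $g_L$ as a second derivative. This is a finite-size form
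of two known facts: the staggering shifts the Lyapunov spectrum rigidly
\cite{mdh,nayak}, and the density of that spectrum measures the conductivity
\cite{chalker}. Let $\Pi$ project on the two end columns and put
$R=(H-i\Pi)^{-1}$. Each chain has self-energy $-i$, so \cite{landauer}
\begin{equation}
g_L=4\sum_{j\in{\rm left},\ k\in{\rm right}}|R_{jk}|^2 .
\end{equation}
Expanding in the diagonal entries gives
\begin{equation}
{\cal Z}\equiv\det(H-i\Pi)=\sum_S(\det K_S)^2 .
\label{calZ}
\end{equation}
Here $S$ runs over the sets of end sites with equally many even and odd
members, and $K_S$ is $K$ with these sites deleted. All signs are positive
because $(-i)^{|S|}(-1)^{(L^2-|S|)/2}=1$.

Regard the terms of (\ref{calZ}) as statistical weights for $S$. Let $q$ be
the sum of $\gamma_j$ over the right part of $S$. The sum over the left part
is then $-q$. For $j$ even and $k$ odd, $K_{jk}\propto e^{h_x(k_x-j_x)}$. Hence
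$\det K_S\propto e^{h_x(L-1)q}$, and
$\partial_{h_x}^2\ln{\cal Z}=4(L-1)^2\,{\rm Var}\,q$.

Differentiating $\ln{\cal Z}$ with respect to two diagonal entries of $\Pi$
shows that the events $j\in S$ and $k\in S$ have covariance $R_{jk}R_{kj}$. As
$R^\dagger=-\gamma R\gamma$, this equals $-\gamma_j\gamma_k|R_{jk}|^2$. Writing
one factor of $q$ as a left sum and the other as a right sum, we find
${\rm Var}\,q=g_L/4$. Therefore
\begin{equation}
g_L=\frac1{(L-1)^2}\frac{\partial^2\ln{\cal Z}}{\partial h_x^2}.
\label{second}
\end{equation}

Next close the sample into a torus. Give each dimer covering $M$ the weight
$W(M)$, the product of its staggered $u$'s. Let $m$ count the dimers across a
vertical cut, with a plus sign if the even end is on the left and a minus sign
otherwise. Each column has equally many even and odd sites, so $m$ is the same
for all cuts. Define $n$ in the same way for horizontal cuts. The total weight
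at given $(m,n)$ is $Z_{mn}(h)=Z_{mn}(0)e^{L(mh_x+nh_y)}$. Put
$Z=\sum Z_{mn}(h)$. By Kasteleyn's theorem \cite{kast}, the determinant of $K$
at $h=0$ with Bloch multipliers $z,w$ is, up to a sign,
\begin{equation}
P(z,w)=\sum_{|m|+|n|\le L/2}(-)^{mn}Z_{mn}(0)\,z^mw^n .
\label{P}
\end{equation}
No factor $(-)^m$ or $(-)^n$ appears, since shifting the $L/2$ dimers of one
row or column is an even permutation.

In the next section we prove that there is a nonrandom convex function $f$
such that
\begin{equation}
\lim_{L\to\infty}L^{-2}\ln{\cal Z}=\lim_{L\to\infty}2L^{-2}\ln Z=f(h),
\label{limit}
\end{equation}
with probability one, locally uniformly in $h$, and for either direction of
the current. By (\ref{second}), the inner limit in (\ref{def}) is then
$[f(h+\delta\hat x)+f(h-\delta\hat x)-2f(h)]/\delta^2$.

We need three facts about a convex function $f$ \cite{convex}. Its
Monge--Amp\`ere measure ${\rm MA}[f]$ assigns to a set the area of the slopes
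of the supporting planes over that set. First, $f$ has a second-order Taylor
expansion almost everywhere. Second, the determinant of the resulting Hessian
is the density of the absolutely continuous part of ${\rm MA}[f]$. Third,
locally uniform convergence of convex functions implies weak convergence of
their measures. The first fact already identifies $\sigma_{xx}$ and
$\sigma_{yy}$ with second derivatives of $f$.

Now consider the convex function
\begin{equation}
f_L(h)=\frac2{L^2}\int_{[0,2\pi]^2}\frac{d\alpha\,d\beta}{4\pi^2}
\ln|P(e^{Lh_x+i\alpha},e^{Lh_y+i\beta})| .
\end{equation}
The integral is $N(Lh)$, where $N$ is the Ronkin function of $P$. Clearly
$e^{N(Lh)}\le Z$. Mahler's inequality for a polynomial of degree $L$ in each
of two variables gives $Z_{mn}(h)\le4^Le^{N(Lh)}$ \cite{mahler}. Hence
$f_L\to f$.

For any positive weights, $P=0$ is a Harnack curve \cite{kos}. For a Harnack
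curve, ${\rm MA}[N]$ is $\pi^{-2}$ times the Lebesgue measure on the set
$\{(\ln|z|,\ln|w|):P(z,w)=0\}$ \cite{mr}. After rescaling,
\begin{equation}
{\rm MA}[f_L]=\frac4{\pi^2}\,\chi_L(h)\,d^2h ,
\end{equation}
where $\chi_L(h)=1$ if the repeated sample is gapless in the field $h$, and
$\chi_L(h)=0$ otherwise. The density is bounded independently of $L$. By the
third fact, $\chi_L$ converges weakly to a nonrandom function $p$ with
$0\le p\le1$, and ${\rm MA}[f]=(4/\pi^2)\,p\,d^2h$. Then
$\langle\chi_L\rangle$ also converges weakly to $p$. The second fact gives
(\ref{det}).

It remains to find the total mass. There are at most $4^{L^2/2}$ coverings.
Among them are the four brickwork coverings, in which all dimers point the
same way from their even ends. So
\begin{equation}
\|h\|-\ln\kappa\le f(h)\le\|h\|+\ln4\kappa .
\label{cone}
\end{equation}
Thus $f$ has a supporting plane of slope $\nu$ whenever $|\nu_x|+|\nu_y|<1$,
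and has none when this sum exceeds $1$. The total mass is $2$. Since
${\rm MA}[f]$ has no singular part, (\ref{sum}) follows. The absence of a
singular part is essential. Without it, the whole sum could come from isolated
critical points between insulators.

Wherever $p>0$, both conductivities are finite and nonzero. By (\ref{det}) and
(\ref{sum}), {\it this metallic set has area at least $\pi^2/2$}, which is the
area of ${\cal A}_0$. There is also an explicit lower bound. By (\ref{cone}),
all slopes with $|\nu_x|+|\nu_y|\le1/2$ occur within
$\|h\|\le2\ln(4\kappa^2)$, so this square carries mass at least $1/2$. On a
subset of positive area we therefore have
\begin{equation}
\sqrt{\sigma_{xx}\sigma_{yy}}\ge\frac1{4\sqrt2\,\ln(4\kappa^2)} .
\end{equation}

Finally consider weak randomness, $\kappa\to1$. Let $f_0$ and $\sigma_0$ refer
to the pure system, for which $\sigma_0$ is smooth inside ${\cal A}_0$ and
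$\det\sigma_0=4/\pi^2$ there. Jensen's inequality, applied once to the pure
dimer measure and once to the $u$'s, gives
\begin{equation}
\langle\ln u\rangle\le f(h)-f_0(h)\le\ln\langle u\rangle .
\label{jensen}
\end{equation}
So $p$ tends weakly to the indicator of ${\cal A}_0$. The convergence holds in
$L^1$, because $0\le p\le1$ and $\int p$ is fixed.

Let $e_1,e_2$ be the eigenvalues of $\sigma_0^{-1}\sigma$, so that $e_1e_2=p$.
The distributional Hessian of $f$ dominates $\sigma$ and converges to that of
$f_0$. For a test function $\phi\ge0$ inside ${\cal A}_0$, this gives
$\limsup\int\phi\,(e_1+e_2)\le2\int\phi$. Hence
$\int\phi\,(\sqrt{e_1}-\sqrt{e_2})^2\to0$, and $\sigma\to\sigma_0$ in measure
on ${\cal A}_0$.

The metal also comes close to the HWK point $h=0$. By symmetry,
$f_0(h)-f_0(0)=|h|^2/\pi+o(|h|^2)$. Let
$\Delta=\ln\langle u\rangle-\langle\ln u\rangle$, which is about half the
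variance of $u$. For small $\Delta>0$, (\ref{jensen}) gives $f(h)>f(0)$ on the
circle $|h|=\sqrt{2\pi\Delta}$. All sufficiently small slopes then occur
inside this circle, so it encloses a metallic set of positive area.

{\it Thermodynamic Limit}. ---
We now prove (\ref{limit}), by adapting the patching method of Cohn, Kenyon,
and Propp \cite{ckp} to random weights. Constants $C$ depend only on $\kappa$
and on a bound for $\|h\|$.

A {\it free covering} of a square $Q$ is a set of disjoint bonds, each
touching $Q$, that covers all sites of $Q$. Only bonds inside $Q$ contribute to
its weight. Let $Z^{\rm f}_L$ be the total weight for side $L$. Let
$Z^{\rm e}_L$ be the part of $Z$ with $m$ and $n$ both even. We claim that
\begin{gather}
Z^{\rm e}_L\le Z\le e^{CL}Z^{\rm f}_L,\nonumber\\
e^{-CL}(Z^{\rm e}_L)^2\le{\cal Z}\le e^{CL}(Z^{\rm f}_L)^2 .
\label{sandwich}
\end{gather}
The upper bounds follow by cutting the sample open and expanding each
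$\det K_S$ in coverings. For the lower bound on ${\cal Z}$, sort the torus
coverings into at most $2^L$ classes by their dimers between the last and first
columns. Each class fixes $m$ and a set $S$. For even $m$, all its members have
the same sign in (\ref{P}). Its weight is then at most
$e^{CL}|\det K_S|\le e^{CL}{\cal Z}^{1/2}$.

Changing one $u$ changes $\ln Z^{\rm e}_L$ and $\ln Z^{\rm f}_L$ by at most
$2\ln\kappa$. By the bounded difference inequality \cite{mcd}, a deviation
from the mean larger than $L^{3/2}$ has probability at most $2e^{-L/C}$. Both
logarithms, divided by $L^2$, are convex and uniformly Lipschitz in $h$. In
view of (\ref{sandwich}), it suffices to show at fixed $h$ that
\begin{equation}
\liminf_{L}\frac{\langle\ln Z^{\rm e}_L\rangle}{L^2}\ge
\limsup_{L'}\frac{\langle\ln Z^{\rm f}_{L'}\rangle}{L'^2}.
\label{goal}
\end{equation}

We use Thurston's height function $\eta$ on the dual lattice \cite{ckp}. Along
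a step with an even site on the left, it rises by $1$ across an empty bond and
falls by $3$ across a dimer. Let $\rho(v,v')$ be the least number of such steps
from $v$ to $v'$. These paths turn at every step, so $\rho\ge2\|v'-v\|-1$. The
heights of coverings of the plane are exactly the integer functions that have
a fixed pattern of residues mod 4, of period two, and satisfy
\begin{equation}
\eta(v')-\eta(v)\le\rho(v,v').
\label{lip}
\end{equation}
A function with these properties on a subset extends to the plane as
$\min_v[\eta(v)+\rho(v,\cdot)]$.

Fix a small $\epsilon>0$. For large $L$ choose an even $\ell$ with
$r=L-\ell$ between $\epsilon\ell$ and $2\epsilon\ell$. Call a free covering of
an $\ell\times\ell$ square $Q$ {\it flat} if it extends to the plane and, for
some $s$ with $|s_x|+|s_y|\le1$,
\begin{equation}
|\eta(v')-\eta(v)-2s\cdot(v'-v)|\le\epsilon^2\ell
\label{flat}
\end{equation}
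at all dual points in $Q$ or on its border. Place $Q$ in the corner of an
$L\times L$ torus. We show that the total weight of the flat coverings obeys
\begin{equation}
\ln Z^{\rm flat}_Q\le\ln Z^{\rm e}_L+C\epsilon\ln(1/\epsilon)\,\ell^2 .
\label{patch}
\end{equation}

Suppose first that $\|s\|\le1-\epsilon$. Choose $\omega\in(8\mathbb Z)^2$ with
$\|\omega-2\ell s\|\le4$. On the translates of $Q$ define
$\eta(v+Lk)=\eta(v)+\omega\cdot k$, $k\in\mathbb Z^2$. To verify (\ref{lip})
between $v$ and $v'+Lk$ for $k\ne0$, put $b=v'-v+\ell k$ and $b'=v'-v+Lk$.
Then $|b'_\mu|=|b_\mu|+r|k_\mu|$, and in particular $\|b'\|\ge r\|k\|$. Hence
\begin{align*}
s\cdot b&\le(|s_x|+|s_y|)\,\|b'\|-r\|k\|\min_\mu|s_\mu|\\
&\le\|b'\|-r\|k\|(1-\|s\|)\le\|b'\|-\epsilon^2\ell\|k\| .
\end{align*}
The height difference is at most $2s\cdot b+\epsilon^2\ell+8\|k\|$. This is at
most $2\|b'\|-1$ once $\epsilon^2\ell\ge9$. The extension of $\eta$ therefore
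defines a covering of the torus, and $m,n$ are even because they are the
components of $\omega/4$ up to order and sign. It agrees with the given
covering on $Q$, so the map is injective. It changes the weight by a factor of
at most $e^{C\epsilon\ell^2}$.

Suppose next that $\|s\|>1-\epsilon$. Apply (\ref{flat}) to the ends of each
straight dual line across $Q$ in the steep direction. It shows that, on each
line, at most $\epsilon\ell$ dimers of one brickwork covering are missing. So
the covering differs from brickwork on at most $C\epsilon\ell^2$ bonds. There
are at most $e^{C\epsilon\ln(1/\epsilon)\ell^2}$ such coverings. Each has a
weight within a factor $e^{C\epsilon\ell^2}$ of the brickwork on the torus,
with one row or column shifted to make $m$ and $n$ even. This proves
(\ref{patch}).

Most squares are flat. To see this, take a sequence $L'$ that realizes the
right side of (\ref{goal}). Draw the $u$'s, draw a free covering $M$ with
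probability $W(M)/Z^{\rm f}_{L'}$, and view it from a uniformly chosen site
with even coordinates. Along a subsequence, the law of $M$ converges locally
to a law on coverings of the plane that is invariant under $(2\mathbb Z)^2$.
By the ergodic theorem, the height then has asymptotic slopes along both axes.
These may be random, but they are invariant under translation because $\eta$
is Lipschitz. Apply this on a fine finite grid in $Q$, and use the Lipschitz
bound between grid points. It follows that $Q$ is flat with probability
tending to one as $\ell\to\infty$.

For every large $\ell$, and all sufficiently large $L'$ in the subsequence, we
can therefore choose a nonrandom grid of $\ell\times\ell$ squares, with an
even offset, in which the mean fraction of nonflat squares is at most
$\epsilon$.

At fixed $u$, we have $\ln Z^{\rm f}_{L'}={\rm Ent}(M)+{\rm E}\ln W(M)$, where
Ent and E are the entropy and the mean in the dimer measure. Let $M_Q$ be the
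bonds of $M$ touching a grid square $Q$. Subadditivity of entropy gives
\[
\ln Z^{\rm f}_{L'}\le\sum_Q[{\rm Ent}(M_Q)+{\rm E}\ln W(M_Q)]
+CL'\ell+\frac{CL'^2}{\ell}.
\]
Let $\pi_Q$ be the probability that $M_Q$ is not flat. Conditioning on
flatness bounds each bracket by
$\ln2+(1-\pi_Q)\ln Z_Q^{\rm flat}+C\pi_Q\ell^2$. Insert (\ref{patch}), use
$|\ln Z^{\rm e}_L|\le CL^2$, average over the $u$'s, and let $L'\to\infty$. For
every large $L$, the right side of (\ref{goal}) is then at most
\[
L^{-2}\langle\ln Z^{\rm e}_L\rangle+C\epsilon\ln(1/\epsilon)+C/\ell .
\]
Letting $L\to\infty$ and then $\epsilon\to0$ proves (\ref{goal}), and with it
(\ref{limit}).

In summary, neither generic random bond model has a finite localization length
at $E=0$, whether it is measured by the Green function or by the conductance
of a helical sample. The staggered RH model is a metal on a set of fields at
least as large as in the pure system, and its conductivity tensor obeys an
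exact sum rule for every bounded distribution of positive bonds. However, this
last result holds for almost every field. It does not show that the metallic
set is open, or that it contains the single point $h=0$, where we have only
the bounds (\ref{green}) and (\ref{helix}). Nor do our arguments give the
profile of an individual normalized zero-mode, or its function $f(\alpha)$.

\end{document}
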